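\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\cB{{\mathcal{B}}}
\def\cD{{\mathcal{D}}}
\def\cE{{\mathcal{E}}}
\def\cK{{\mathcal{K}}}
\def\cM{{\mathcal{M}}}
\def\RR{{\mathbb{R}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exact criteria for criticality]{Exact Criteria for the Criticality of Schr\"odinger Forms Built from Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the potential operator of a transient Dirichlet form. Takeda and Uemura found a class of measures $\mu$ for which the Schr\"odinger form with potential $\mu/R\mu$ is critical. We give a necessary and sufficient condition, valid for every irreducible transient regular Dirichlet form, and show that it describes all critical Hardy measures. We deduce a sharp integral test in terms of $\mu(R\mu>t)$. The test implies that, in the absence of killing, the square root of a Green function always gives an optimal Hardy inequality. For the symmetric $\alpha$-stable process on $\RR^d$ and measures of locally finite energy, we prove that criticality is equivalent to an explicit Wiener-type condition when $d-\alpha<3$, and that the equivalence fails whenever $d-\alpha\ge3$.
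\end{abstract}

\maketitle

\section{Introduction}
Let $(\cE,\cD(\cE))$ be an irreducible, transient, regular Dirichlet form on $L^2(E;m)$. As usual, $E$ is a locally compact separable metric space and $m$ is a Radon measure of full support. Write $X$ for the associated Hunt process and $R\mu$ for the $0$-order potential of a measure $\mu$. If $R\mu$ is finite and $\nu=\mu/R\mu$, then by Fitzsimmons \cite{Fi} the Schr\"odinger form
\begin{equation}\label{form}
\cE^\nu(u)=\cE(u)-\int_Eu^2d\nu,\qquad u\in\cD(\cE)\cap C_0(E),
\end{equation}
is non-negative. Takeda and Uemura \cite{TU} call $\cE^\nu$ \emph{critical} if its extended Schr\"odinger space contains a strictly positive function of zero energy. In that case the Hardy inequality $\cE^\nu\ge0$ fails for every larger measure. Their main theorem on Hardy inequalities \cite[Theorem 5.4]{TU} asserts that $\cE^\nu$ is critical if $X$ is strong Feller and $\mu$ lies in a class $\cK_H$. This class consists of the local Kato measures such that $R\mu$ is locally bounded and locally in $\cD(\cE)$, and
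\begin{equation}\label{KH}
\sup_n\iint_{K_n\times K_n^c}R(x,y)\,d\mu(x)d\mu(y)<\infty
\end{equation}
for some compact sets $K_n\uparrow E$.

Takeda \cite{T} carried the construction over to subcritical Schr\"odinger forms. Critical fractional Hardy inequalities are studied in \cite{Mi} and \cite{BDS}, and an abstract criticality theory is developed in \cite{Sc}. A parallel line of work begins with Devyver, Fraas and Pinchover \cite{DFP}, who take the square root of a Green function as the ground state; see also \cite{KPP}, \cite{PV}. Recently Hake, Keller and Pogorzelski \cite{HKP2} proved that on any transient graph the square root of the potential of a finite measure is a ground state. Das, Keller and Pinchover \cite{DKP} obtained a corresponding result for elliptic and quasilinear operators when the potential vanishes at infinity. These constructions give sufficient conditions for criticality. On graphs, the critical weights with a ground state of finite energy are characterized in \cite{HKP1}.

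In this paper we determine exactly which measures $\mu$ give a critical form. We assume neither the strong Feller property nor a Kato condition, and $R\mu$ need not be locally bounded. Section 2 shows that \eqref{form} is closable whenever it is non-negative, so that the question always makes sense. In Section 3 we prove that $\cE^{\mu/R\mu}$ is critical \emph{if and only if} there are functions $f_n\in L^2(R\mu\cdot\mu)$ with $0\le f_n\le1$, $f_n\to1$ and
\begin{equation}\label{intro-R}
\sup_n\iint_{E\times E}(f_n(x)-f_n(y))^2R(x,y)\,d\mu(x)d\mu(y)<\infty.
\end{equation}
Moreover, every measure $\nu\ge0$ for which $\cE^\nu$ is critical arises in this way (Theorem \ref{main}). Condition \eqref{intro-R} expresses the recurrence of the Markov chain with conductances $R(x,y)d\mu(x)d\mu(y)$, and \eqref{KH} is its special case $f_n=1_{K_n}$.

The remaining sections turn \eqref{intro-R} into explicit tests. In Section 4 we show that the form is critical if
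\begin{equation}\label{intro-F}
\int\frac{dt}{t^2\,\mu(R\mu>t)}\quad\text{diverges both at $0$ and at $\infty$}
\end{equation}
(Theorem \ref{level}). In particular, it suffices that $R\mu$ belongs to weak $L^1(\mu)$. Examples on the half-line show that the test is sharp.

In Section 5 we take $R\mu=\sqrt g$, where $g=R\rho$. We prove criticality when $\int ds/(s\,\rho(g>s))$ diverges at both ends, and also when $g$ is a Green function with a pole. If there is no killing inside, the resulting Hardy inequality is optimal (Theorem \ref{sqrt}). This extends \cite[Theorem 1]{HKP2} from graphs to regular Dirichlet forms, and it replaces the finiteness of $\rho$ by a sharp integral condition.

In Section 6 we suppose that $R(x,y)$ is comparable to $\dist(x,y)^{-\beta}$. The symmetric $\alpha$-stable process on $\RR^d$, which is the principal example of \cite{TU}, has $\beta=d-\alpha$. Let $|y|$ be the distance from a fixed point. For $\beta<3$ and every $\mu$ of finite energy on annuli, we prove that criticality is \emph{equivalent} to
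\begin{equation}\label{W}
\int_0^1\frac{dr}{r^{1+\beta}H(r)^2}=\int_1^\infty\frac{dr}{r^{1+\beta}H(r)^2}=\infty,
\qquad H(r)=\int_E\frac{d\mu(y)}{(r\vee|y|)^{\beta}}
\end{equation}
(Theorem \ref{wiener}). This covers the Laplacian in dimensions $3$ and $4$ and every transient fractional Laplacian in dimension $d\le3$. For rotation invariant measures on $\RR^d$ the equivalence holds for all $\beta$. For general measures the threshold $3$ is exact. If $d-\alpha\ge3$, there is a finite measure with locally bounded density which satisfies \eqref{W} and does not give a critical form (Theorem \ref{counter}). In that range \eqref{W} remains necessary, and \eqref{intro-R} is the exact condition.

\section{Potentials and Schr\"odinger forms}
We use the terminology of \cite{FOT}. The extended Dirichlet space $(\cD_e(\cE),\cE)$ is a Hilbert space in which $\cD(\cE)\cap C_0(E)$ is dense. Its elements are taken quasi-continuous, and every convergent sequence in it has a q.e.\ convergent subsequence. By transience we can fix a strictly positive $\eta_0\in L^1(E;m)$ with
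\begin{equation}\label{trans}
\int_E|u|\eta_0\,dm\le\cE(u)^{1/2},\qquad u\in\cD_e(\cE).
\end{equation}
``Excessive'' means excessive for $X$ outside a properly exceptional set.

Let $\cM$ be the set of $\sigma$-finite positive Borel measures which charge no set of zero capacity. Any $\mu\in\cM$ can be written as $f\mu_0$ with $\mu_0\in\cM$ finite, hence smooth. If $A$ is the positive continuous additive functional with Revuz measure $\mu_0$, we set $R\mu(x)=E_x(\int_0^\infty f(X_t)dA_t)$. This function is defined q.e.\ and is excessive. When $X$ has a resolvent density, $R\mu=\int R(\cdot,y)d\mu(y)$ q.e. We extend $R$ to signed measures by linearity. The following facts are standard; see \cite[\S\S2.2, 4.6, 4.7, 5.1]{FOT} for the first three.
\begin{itemize}
\item[(P1)] $\int R\mu\,d\rho=\int R\rho\,d\mu$ for $\mu,\rho\in\cM$.
\item[(P2)] For $\mu\in\cM$ the following are equivalent: $\int R\mu\,d\mu<\infty$; $R\mu\in\cD_e(\cE)$; $\int|u|d\mu\le C\cE(u)^{1/2}$ on $\cD_e(\cE)$. We then say that $\mu$ has \emph{finite energy}, and $\cE(R\mu,u)=\int u\,d\mu$ for $u\in\cD_e(\cE)$. Every measure in $\cM$ is an increasing limit of measures of finite energy. Every excessive function in $\cD_e(\cE)$ is the potential of a measure of finite energy.
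\item[(P3)] An excessive function which is finite $m$-a.e.\ is finite q.e.\ and quasi-continuous. By irreducibility, $R\mu>0$ q.e.\ if $\mu\ne0$.
\item[(P4)] If $v$ is excessive and $v\le R\rho<\infty$ q.e.\ for some $\rho\in\cM$, then $v=R\mu$ for some $\mu\in\cM$. If $\rho$ has finite energy, so has $\mu$.
\end{itemize}
In (P4), the function $v$ is quasi-continuous and is dominated by a regular potential. It is therefore a regular potential, and so it is the potential of a continuous additive functional \cite[Chapter IV, \S3]{BG}. The last assertion follows from $\int v\,d\mu\le\int R\rho\,d\mu=\int v\,d\rho\le\int R\rho\,d\rho$.

We use the Markov property in the following form.
\begin{itemize}
\item[(P5)] If $u,v\in\cD_e(\cE)$ satisfy $u(x)v(x)\ge0$ and $(u(x)-u(y))(v(x)-v(y))\ge0$ for all $x,y$, then $\cE(u,v)\ge0$.
\end{itemize}
Indeed, $u-v$ is then a normal contraction of $u+v$.

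We call $\nu\in\cM$ a \emph{Hardy measure} if the form \eqref{form} is non-negative. Such a measure is Radon. By Fatou's lemma $\int u^2d\nu\le\cE(u)$ on $\cD_e(\cE)$, and we define $\cE^\nu$ on that space by the same formula. For $u\in\cD_e(\cE)$ the measure $|u|\nu$ has finite energy by (P2), and $Ku:=R(u\nu)$ satisfies $\cE(Ku,v)=\int uv\,d\nu$. Thus $K$ is self-adjoint on $\cD_e(\cE)$ and $0\le K\le1$. It follows that
\begin{equation}\label{K}
\cE^\nu(u,v)=\cE(u-Ku,v),\qquad\cE(u-Ku)\le\cE^\nu(u).
\end{equation}

\begin{lem}\label{conv}
Let $\nu$ be a Hardy measure. Let $\{u_n\}\subset\cD_e(\cE)$ be $\cE^\nu$-Cauchy and converge $m$-a.e.\ to a finite function $u$. Then $u_n-Ku_n$ converges in $\cD_e(\cE)$ to some $z$. Moreover, $u$ has a quasi-continuous version, a subsequence of $\{u_n\}$ converges to it q.e., and
$$
R(|u|\nu)<\infty,\qquad u=z+R(u\nu)\quad\text{q.e.}
$$
\end{lem}

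\begin{proof}
The first assertion follows from \eqref{K}. Put $\eta=\eta_0/(1+\sup_n|u_n|)$ and $w=R(\eta m)\in\cD_e(\cE)$. For $v\in\cD_e(\cE)$ we have $\cE^\nu(|v|)\le\cE^\nu(v)$, and hence
$$
\int_E|v|w\,d\nu=\cE(|v|,w)-\cE^\nu(|v|,w)\le\int_E|v|\eta\,dm+\cE^\nu(v)^{1/2}\cE(w)^{1/2}.
$$
By dominated convergence $\{u_n\}$ is Cauchy in $L^1(\eta m)$, so it is Cauchy in $L^1(w\nu)$. Pass to a subsequence such that $U=|u_1|+\sum_n|u_{n+1}-u_n|$ belongs to $L^1(w\nu)$ and $u_n-Ku_n\to z$ q.e. Since $w>0$ q.e., $u_n$ converges $\nu$-a.e.\ to a function $u'$, and $|u_n|\le U$.

By (P1), $\int R(U\nu)\eta\,dm=\int Uw\,d\nu<\infty$, so $R(U\nu)<\infty$ q.e. Dominated convergence gives $Ku_n\to R(u'\nu)$ q.e. Therefore $u_n$ converges q.e.\ to $z+R(u'\nu)$. This function is quasi-continuous by (P3). It equals $u$ $m$-a.e.\ and equals $u'$ $\nu$-a.e.
\end{proof}

Closability is assumed in \cite[Section 2]{TU} and is proved there, in Section 4, under local Kato conditions. It holds in general.

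\begin{lem}\label{closable}
For every Hardy measure $\nu$, the form $(\cE^\nu,\cD(\cE)\cap C_0(E))$ is closable on $L^2(E;m)$.
\end{lem}

\begin{proof}
Let $\{u_n\}$ be $\cE^\nu$-Cauchy with $u_n\to0$ in $L^2(E;m)$. We may assume that $u_n\to0$ $m$-a.e. In Lemma \ref{conv} we then have $u=0$ q.e., so $z=0$. By \eqref{K}, $\cE^\nu(u_n,v)\to0$ for every $v\in\cD_e(\cE)$. Hence $\cE^\nu(u_k)=\lim_n\cE^\nu(u_k-u_n,u_k)$, and the Schwarz inequality gives $\cE^\nu(u_k)\le\limsup_n\cE^\nu(u_k-u_n)$. The right side tends to $0$ as $k\to\infty$.
\end{proof}

Let $\cD(\cE^\nu)$ be the domain of the closure. The extended Schr\"odinger space $\cD_e(\cE^\nu)$ consists of the finite $m$-a.e.\ limits $u$ of $\cE^\nu$-Cauchy sequences $\{u_n\}\subset\cD(\cE^\nu)$, and $\cE^\nu(u)=\lim_n\cE^\nu(u_n)$.

\begin{defi}[\cite{TU}]
The form $\cE^\nu$ is \emph{critical} if some $\phi\in\cD_e(\cE^\nu)$ satisfies $\phi>0$ $m$-a.e.\ and $\cE^\nu(\phi)=0$. Such a function is a \emph{ground state}.
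\end{defi}

\begin{lem}\label{null}
A function $\phi$ with $0<\phi<\infty$ $m$-a.e.\ is a ground state if and only if there are $u_n\in\cD_e(\cE)$ with $\cE^\nu(u_n)\to0$ and $u_n\to\phi$ $m$-a.e. In that case $\phi$ has a quasi-continuous version, $\phi=R(\phi\nu)$ q.e., and one can choose $u_n\in\cD(\cE)\cap C_0(E)$ with $u_n\to\phi$ q.e.
\end{lem}

\begin{proof}
The space $\cD(\cE)\cap C_0(E)$ is dense in $\cD(\cE^\nu)$ and in $\cD_e(\cE)$. In either space, approximate the $n$-th term of a sequence within $2^{-n}$. The errors tend to $0$ with respect to $\cE^\nu$. They also tend to $0$ $m$-a.e., by the $L^2$ bound in the first case and by \eqref{trans} in the second. Thus both properties are equivalent to the existence of such a sequence in $\cD(\cE)\cap C_0(E)$. The remaining assertions follow from Lemma \ref{conv}, where $z=0$ by \eqref{K}.
\end{proof}

\section{Analytic criterion for criticality}
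Put
$$
\cM_R=\{\mu\in\cM\mid\mu\ne0,\ R\mu<\infty\ \text{q.e.}\}.
$$
For $\mu\in\cM_R$ we write
$$
h=R\mu,\qquad\nu=\mu/h,\qquad\pi=h\mu,\qquad Pf=R(f\mu)/h.
$$
The operator $P$ is given by a Markov kernel outside an exceptional set. Let $Q(dx,dy)=\pi(dx)P(x,dy)$, so that
$$
Q(A\times B)=\int_AR(1_B\mu)\,d\mu.
$$
By (P1), $Q$ is symmetric, and both of its marginals equal $\pi$. If there is a resolvent density, then $Q=R(x,y)d\mu(x)d\mu(y)$. For a Borel function $f$ define
$$
\cB_\mu(f)=\frac12\iint_{E\times E}(f(x)-f(y))^2\,Q(dx,dy)\in[0,\infty].
$$
The operator $P$ is a symmetric contraction on $L^2(\pi)$, and on that space $\cB_\mu(f)=\|f\|_\pi^2-(Pf,f)_\pi$. For Riesz kernels and power weights, this identity is the ground state representation of \cite{MV}. The next lemma is a form of the Birman--Schwinger principle. Its first assertion is the inequality of \cite{Fi}.

\begin{lem}\label{BS}
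Let $\mu\in\cM_R$. Then $\nu$ is a Hardy measure. For $u\in\cD_e(\cE)$ we have $u/h\in L^2(\pi)$ and
\begin{equation}\label{id1}
\cE^\nu(u)=\cB_\mu(u/h)+\cE(u-R(u\nu)).
\end{equation}
For $f\in L^2(\pi)$ we have $R(f\mu)\in\cD_e(\cE)$ and
\begin{equation}\label{id2}
\cB_\mu(f)=\cE^\nu(R(f\mu))+\|f-Pf\|_\pi^2.
\end{equation}
\end{lem}

\begin{proof}
If $f\in L^2(\pi)$, the energy of $|f|\mu$ is $(P|f|,|f|)_\pi\le\|f\|_\pi^2$. By (P2), $R(f\mu)\in\cD_e(\cE)$ and $\cE(R(f\mu))=(Pf,f)_\pi$. Also, for $u\in\cD_e(\cE)$,
$$
\int_E|u/h|\,|f|\,d\pi=\int_E|u|\,|f|\,d\mu\le\cE(u)^{1/2}\|f\|_\pi.
$$
By duality, $\int u^2d\nu=\|u/h\|_\pi^2\le\cE(u)$.

For $f=u/h$ we have $f\mu=u\nu$, and so
$$
\cE(u-R(u\nu))=\cE(u)-2\|f\|_\pi^2+(Pf,f)_\pi=\cE^\nu(u)-\cB_\mu(f).
$$
For any $f\in L^2(\pi)$ we have $R(f\mu)=hPf$, and so
$$
\cE^\nu(R(f\mu))=(Pf,f)_\pi-\|Pf\|_\pi^2=\cB_\mu(f)-\|f-Pf\|_\pi^2.
$$
This proves both identities.
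\end{proof}

\begin{lem}\label{irr}
If $f$ is finite $\mu$-a.e.\ and $\cB_\mu(f)=0$, then $f$ is constant $\mu$-a.e.
\end{lem}

\begin{proof}
For $c\in\RR$ and $A=\{f>c\}$ we have $\int_{A^c}R(1_A\mu)d\mu=Q(A^c\times A)=0$. By (P3), $\mu(A)=0$ or $\mu(A^c)=0$.
\end{proof}

\begin{defi}
A sequence $\{f_n\}\subset L^2(\pi)$ is a \emph{cut-off sequence} for $\mu$ if $0\le f_n\le1$ and $f_n\to1$ $\mu$-a.e.
\end{defi}

\begin{thm}\label{main}
Let $\mu\in\cM_R$ and $\nu=\mu/R\mu$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cE^\nu$ is critical.
\item[(ii)] There is a cut-off sequence with $\cB_\mu(f_n)\to0$.
\item[(iii)] There is a cut-off sequence with $\sup_n\cB_\mu(f_n)<\infty$.
\end{itemize}
When they hold, the ground states are the positive multiples of $R\mu$. Moreover, every Hardy measure whose Schr\"odinger form is critical equals $\mu/R\mu$ for some $\mu\in\cM_R$, and $\mu$ is unique up to a constant factor.
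\end{thm}

\begin{proof}
Assume (i). Let $\phi$ be any ground state, and take $u_n\to\phi$ q.e.\ as in Lemma \ref{null}. By \eqref{id1}, $\cB_\mu(u_n/h)\to0$. Fatou's lemma gives $\cB_\mu(\phi/h)=0$, so $\phi/h$ equals a constant $c$ $\mu$-a.e. Hence
\begin{equation}\label{uniq}
\phi\nu=c\mu,\qquad\phi=R(\phi\nu)=ch\quad\text{q.e.},
\end{equation}
and $c>0$. The functions $f_n=0\vee(u_n/(ch))\wedge1$ satisfy (ii).

Clearly (ii) implies (iii). Under (iii), the functions $f_n(x)-f_n(y)$ are bounded in $L^2(Q)$ and tend to $0$ $Q$-a.e., so they tend to $0$ weakly. By the Banach--Saks theorem, the Ces\`aro means of a subsequence of $\{f_n\}$ satisfy (ii).

Assume (ii). Then $R(f_n\mu)\to h$ q.e.\ by dominated convergence, and $\cE^\nu(R(f_n\mu))\to0$ by \eqref{id2}. By Lemma \ref{null}, $h$ is a ground state.

Finally, let $\nu$ be any Hardy measure with a ground state $\phi$, and put $\mu=\phi\nu$. Lemma \ref{null} gives $R\mu=\phi$. Thus $\mu\in\cM_R$, $\phi>0$ q.e., and $\nu=\mu/R\mu$. Uniqueness follows from \eqref{uniq}.
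\end{proof}

\begin{rem}
We have $\cB_\mu(1_A)=Q(A\times A^c)$. For $\mu\in\cK_H$ compact sets have finite $\pi$-measure, so \eqref{KH} gives (iii). Thus Theorem \ref{main} contains \cite[Theorem 5.4]{TU}. Example \ref{log} shows that \eqref{KH} is not necessary. On graphs, the representation of critical weights by potentials is given in \cite[Proposition 17]{HKP1}.
\end{rem}

\section{Integral test for criticality}
For $\mu\in\cM_R$ put
$$
F(t)=\mu(h>t),\qquad t>0.
$$
We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{lem}\label{max}
For $s>0$ we have $R(1_{\{h\le s\}}\mu)\le s$ q.e.
\end{lem}

\begin{proof}
This is the maximum principle. Let $\mu'\le1_{\{h\le s\}}\mu$ have finite energy, and put $v=R\mu'$. Then $v\le h\le s$ $\mu'$-a.e. By (P5),
$$
\cE((v-s)^+)\le\cE(v,(v-s)^+)=\int_E(v-s)^+d\mu'=0.
$$
Hence $v\le s$ q.e. Now let $\mu'$ increase to $1_{\{h\le s\}}\mu$.
\end{proof}

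\begin{lem}\label{coarea}
Suppose that $F$ is finite. For every Lipschitz function $\varphi$ on $(0,\infty)$,
$$
\cB_\mu(\varphi(h))\le4\int_0^\infty t^2\varphi'(t)^2F(t)\,dt.
$$
\end{lem}

\begin{proof}
For $a<b$ we have $(\varphi(b)-\varphi(a))^2\le\iint_{[a,b)^2}|\varphi'(s)\varphi'(t)|\,dsdt$. The symmetry of $Q$ and Lemma \ref{max} give
\begin{align*}
\cB_\mu(\varphi(h))&\le\int_0^\infty\!\!\int_0^\infty|\varphi'(s)\varphi'(t)|\,Q\big(\{h>s\vee t\}\times\{h\le s\wedge t\}\big)\,dsdt\\
&\le\int_0^\infty\!\!\int_0^\infty|\varphi'(s)\varphi'(t)|\,(s\wedge t)F(s\vee t)\,dsdt.
\end{align*}
Put $G(t)=t|\varphi'(t)|F(t)^{1/2}$. Since $F(s\vee t)\le(F(s)F(t))^{1/2}$, the last integral is at most $\iint G(s)G(t)(s\vee t)^{-1}dsdt$. By \cite[Theorem 341]{HLP}, this is at most $4\int G^2dt$.
\end{proof}

\begin{thm}\label{level}
Let $\mu\in\cM_R$ satisfy
\begin{equation}\label{test}
\int_0^\varepsilon\frac{dt}{t^2F(t)}=\int_{1/\varepsilon}^\infty\frac{dt}{t^2F(t)}=\infty\qquad\text{for all }\varepsilon>0.
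\end{equation}
Then $\cE^{\mu/R\mu}$ is critical, with ground state $R\mu$.
\end{thm}

\begin{proof}
Since $F$ is non-increasing, the first condition forces $F$ to be finite. Let $n$ be so large that $F(1/n)>0$. Choose $a\in(0,1/n)$ with $I:=\int_a^{1/n}dt/(t^2F)\ge n$. Let $\varphi_n$ vanish on $(0,a]$, have derivative $1/(It^2F)$ on $(a,1/n)$, and equal $1$ on $[1/n,n]$.

If $F>0$ everywhere, choose $b>n$ with $I':=\int_n^bdt/(t^2F)\ge n$, and let $\varphi_n'=-1/(I't^2F)$ on $(n,b)$. Otherwise choose $b>n+1$ with $F(b-1)=0$, and let $\varphi_n(t)=1\wedge(b-t)$ on $[n,b]$. In both cases set $\varphi_n=0$ on $[b,\infty)$.

Since $\pi(a<h<b)\le bF(a)<\infty$, the functions $\varphi_n(h)$ form a cut-off sequence. Lemma \ref{coarea} gives $\cB_\mu(\varphi_n(h))\le8/n$, and Theorem \ref{main} applies.
\end{proof}

The criterion \eqref{one} below is classical. We include its proof because it is needed in Section 6.

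\begin{ex}\label{half}
Let $E=(0,\infty)$ and $\cE(u)=\int(u')^2dx$ on $H_0^1(0,\infty)$, so that $R(x,y)=x\wedge y$. For $\mu\in\cM_R$ the function $h$ is concave and $-h''=\mu$. We claim that
\begin{equation}\label{one}
\cE^\nu\text{ is critical}\iff\int_0^1\frac{dx}{h^2}=\int_1^\infty\frac{dx}{h^2}=\infty.
\end{equation}
For $u\in\cD(\cE)\cap C_0(E)$, integration by parts gives $\cE^\nu(u)=\int h^2((u/h)')^2dx$. Hence
$$
\frac{u(1)^2}{h(1)^2}\le\cE^\nu(u)\cdot\min\Big\{\int_0^1\frac{dx}{h^2},\ \int_1^\infty\frac{dx}{h^2}\Big\}.
$$
Points have positive capacity, so Lemma \ref{null} shows that criticality forces both integrals to diverge. Conversely, suppose that they diverge. Construct $\varphi_n$ as in the last proof, with $h(x)^2$ in place of $t^2F(t)$. Then $h\varphi_n\to h$ and $\cE^\nu(h\varphi_n)\le2/n$, which proves the claim.

Now let $F:(0,\infty)\to(0,\infty)$ be any non-increasing right-continuous function with $F(\infty)=0$. Let $h$ be the inverse of $t\mapsto\int_0^tds/F(s)$, and define $\mu$ by $\mu((x,\infty))=F(h(x))$. Then $R\mu(x)=\int_0^xF(h(y))dy=h(x)$ and $\mu(h>t)=F(t)$. The substitution $t=h(x)$ turns $dx/h^2$ into $dt/(t^2F(t))$. Thus every such $F$ that violates \eqref{test} comes from a measure whose form is not critical, and Theorem \ref{level} is sharp.
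\end{ex}

\section{Criticality and optimal Hardy-type inequalities}
If $\cE^\nu$ is critical, then $\nu$ is maximal among Hardy measures. Indeed, let $\nu+\nu'$ be a Hardy measure with $\nu'\ge0$, and take $u_n\to\phi$ q.e.\ as in Lemma \ref{null}. Then $\int\phi^2d\nu'\le\liminf_n\cE^\nu(u_n)=0$, so $\nu'=0$.

Following \cite{DFP}, we call $\nu$ \emph{optimal} if $\cE^\nu$ is critical and its ground state is not in $L^2(\nu)$. For $\nu=\mu/R\mu$, the second requirement means that $\mu$ has infinite energy. The definition in \cite{DFP} also requires that the constant cannot be improved near infinity. This is automatic for elliptic operators \cite{KP} and for graphs \cite[Proposition 15]{HKP1}. The next lemma proves it in our setting.

\begin{lem}\label{infty}
Let $\nu=\mu/R\mu$ be optimal. Let $B$ be a Borel set such that $R\mu\le w$ q.e.\ on $B$ for some $w\in\cD_e(\cE)$; for instance, $B$ may be a compact set on which $R\mu$ is bounded. Then there is no $\lambda>1$ such that $\lambda\int u^2d\nu\le\cE(u)$ for all $u\in\cD_e(\cE)$ vanishing q.e.\ on $B$.
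\end{lem}

\begin{proof}
We may assume that $w\ge0$. Take $f_n$ as in Theorem \ref{main} (ii), and put $u_n=R(f_n\mu)\le h$. By (P2) and (P5),
$$
\cE(u_n\wedge w,(w-u_n)^+)=\cE(u_n,(w-u_n)^+)-\cE((u_n-w)^+,(w-u_n)^+)\ge0.
$$
Since $w=u_n\wedge w+(w-u_n)^+$, this gives $\cE(u_n\wedge w)\le\cE(w)$. The functions $v_n=u_n-u_n\wedge w$ vanish q.e.\ on $B$, and $\cE^\nu(v_n)^{1/2}\le\cE^\nu(u_n)^{1/2}+\cE(w)^{1/2}$ is bounded. If such a $\lambda$ existed, then $(\lambda-1)\int v_n^2d\nu\le\cE^\nu(v_n)$. Fatou's lemma would give $(h-w)^+\in L^2(\nu)$, hence $h\in L^2(\nu)$, a contradiction.
\end{proof}

\begin{lem}\label{lsc}
Let $\mu\in\cM_R$ and $\mu_n\in\cM$, and suppose that $h_n=R\mu_n$ increases q.e.\ to $h=R\mu$. Then $\mu(h>t)\le\liminf_n\mu_n(h_n>t)$ for all $t>0$.
\end{lem}

\begin{proof}
Put $w_0=R((1+h)^{-1}\eta_0m)$. Then $w_0>0$ q.e., and $\int w_0\,d\mu<\infty$ by (P1). Fix $j$ and let $w=h_j\wedge(jw_0)$. For $s>0$, (P4) gives $w\wedge s=R\sigma_s$ with $\sigma_s\in\cM$. Hence
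$$
\int_E(w\wedge s)\,d\mu_n=\int_Eh_n\,d\sigma_s\ \uparrow\ \int_Eh\,d\sigma_s=\int_E(w\wedge s)\,d\mu<\infty.
$$
For $t'>t$ and $n\ge j$, the function $v=(w\wedge t'-w\wedge t)/(t'-t)$ satisfies $1_{\{w>t'\}}\le v\le1_{\{h_n>t\}}$. Therefore
$$
\mu(w>t')\le\int_Ev\,d\mu=\lim_n\int_Ev\,d\mu_n\le\liminf_n\mu_n(h_n>t).
$$
Let $j\to\infty$ and then $t'\downarrow t$.
\end{proof}

In the rest of this section, the pair $(g,N)$ is of one of the following two kinds.
\begin{itemize}
\item[(a)] $g=R\rho$ with $\rho\in\cM_R$, and $N(s)=\rho(g>s)$.
\item[(b)] $X$ has a transition density $p(t,x,y)$ for every starting point, $g=R(\cdot,o)$ for some $o\in E$, and $N\equiv1$.
\end{itemize}
In (b) the point $o$ may have zero capacity. By transience, $g$ is finite q.e.

\begin{lem}\label{root}
There is $\mu\in\cM_R$ with $R\mu=\sqrt g$, and
\begin{equation}\label{weak}
\mu(\sqrt g>t)\le\frac2t\,N(t^2/4),\qquad t>0.
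\end{equation}
\end{lem}

\begin{proof}
We first show that $g\wedge s$ is a potential for every $s>0$. In case (a) this is (P4). In case (b), put $\rho_n=p(1/n,o,\cdot)m$. Then $\rho_n(E)\le1$, and $R\rho_n=\int_{1/n}^\infty p(t,\cdot,o)dt$ increases to $g$. If $\rho'\le\rho_n$ has finite energy, (P5) gives $\cE(R\rho'\wedge s)\le\cE(R\rho',R\rho'\wedge s)\le s$. Let $\rho'\uparrow\rho_n$ and then $n\to\infty$. By the Banach--Saks theorem $g\wedge s\in\cD_e(\cE)$, and (P2) applies.

The function $\sqrt g$ is excessive, and
$$
\sqrt g\le\sum_{k\in\mathbb Z}2^{(1-k)/2}(g\wedge2^k)\le C\sqrt g.
$$
The sum is the potential of a countable sum of measures in $\cM$. This measure is $\sigma$-finite, because by (P1) it integrates the q.e.\ positive function $R((1+\sqrt g)^{-1}\eta_0m)$. Hence (P4) provides $\mu$.

We prove \eqref{weak} in case (a). Take measures $\rho_n\uparrow\rho$ of finite energy, and put
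$$
g_n=R\rho_n,\qquad h_n=(g_n+n^{-2})^{1/2}-n^{-1}.
$$
Then $h_n\uparrow\sqrt g$. Each $h_n$ is excessive and is at most $ng_n/2$, so $h_n=R\mu_n$ with $\mu_n$ of finite energy. Let $\psi(r)=0\vee(2r/t-1)\wedge1$ and $\Theta(r)=r^2+2r/n-tr/2$. Note that $\Theta(h_n)=g_n-th_n/2$. If $a>b\ge0$ and $\psi(a)\ne\psi(b)$, then $a>t/2$, and so
$$
\Theta(a)-\Theta(b)=(a-b)(a+b+2/n-t/2)\ge0.
$$
By (P5), $\cE(g_n-th_n/2,\psi(h_n))\ge0$. Thus
$$
\mu_n(h_n>t)\le\cE(h_n,\psi(h_n))\le\frac2t\,\cE(g_n,\psi(h_n))=\frac2t\int_E\psi(h_n)\,d\rho_n\le\frac2t\,\rho(g>t^2/4).
$$
Lemma \ref{lsc} now gives \eqref{weak}. In case (b), apply case (a) to the measures $p(1/n,o,\cdot)m$ and use Lemma \ref{lsc} again.
\end{proof}

Let $\kappa$ be the killing measure in the Beurling--Deny decomposition of $\cE$.

\begin{thm}\label{sqrt}
Let $(g,N)$ be as in {\rm(a)} or {\rm(b)}, let $R\mu=\sqrt g$, and put $\nu=\mu/\sqrt g$. Suppose that
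\begin{equation}\label{testN}
\int_0^\varepsilon\frac{ds}{sN(s)}=\int_{1/\varepsilon}^\infty\frac{ds}{sN(s)}=\infty\qquad\text{for all }\varepsilon>0.
\end{equation}
This holds in case {\rm(b)}, and in case {\rm(a)} if $\rho$ is finite. Then $\cE^\nu$ is critical, with ground state $\sqrt g$. If moreover $R\kappa<1$ q.e., in particular if $\kappa=0$, then $\nu$ is optimal.
\end{thm}

\begin{proof}
By \eqref{weak} and the substitution $s=t^2/4$, \eqref{testN} implies \eqref{test}. So $\cE^\nu$ is critical.

Suppose that $\nu$ is not optimal. Then $\sqrt g\in\cD_e(\cE)$ by (P2). Put $w=\sqrt g\wedge1$, so that $w>0$ q.e. The function $w^2=g\wedge1$ is excessive and lies in $\cD_e(\cE)$. Hence $w^2=R\sigma$ for a measure $\sigma\ne0$ of finite energy. Let $\psi\in C^1(\RR)$ be non-decreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. As $\varepsilon\downarrow0$,
\begin{equation}\label{flux}
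\cE(w^2,\psi(w/\varepsilon))=\int_E\psi(w/\varepsilon)\,d\sigma\ \uparrow\ \sigma(E).
\end{equation}
We evaluate the left side by the Beurling--Deny formula on $\cD_e(\cE)$ (\cite[\S\S3.2, 4.5]{FOT}).

By the chain rule, the strongly local part is
$$
\int_E(w/\varepsilon)\psi'(w/\varepsilon)\,d\mu^c_{\langle w\rangle}\le\|\psi'\|_\infty\,\mu^c_{\langle w\rangle}(w<\varepsilon).
$$
This tends to $0$, since the energy measure $\mu^c_{\langle w\rangle}$ is finite and charges no set of zero capacity.

For the jump part, let $a>b>0$ and consider $(a^2-b^2)(\psi(a/\varepsilon)-\psi(b/\varepsilon))$. It vanishes if $\varepsilon\le b$. If $b<\varepsilon$ and $a\le2\varepsilon$, it is at most $3\|\psi'\|_\infty(a-b)^2$. If $b<\varepsilon$ and $a>2\varepsilon$, it is at most $a^2\le4(a-b)^2$. By dominated convergence the jump part tends to $0$.

The killing part tends to $\int w^2d\kappa<\infty$. Thus \eqref{flux} and (P1) give $\sigma(E)=\int R\kappa\,d\sigma<\infty$. This is impossible if $R\kappa<1$ q.e.
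\end{proof}

\begin{rem}
For graphs and finite $\rho$, Theorem \ref{sqrt} is \cite[Theorem 1]{HKP2}, where the same condition on the killing term appears. Condition \eqref{testN} is sharp. Indeed, let $\rho$ be the measure constructed in Example \ref{half} with $F=N$. The substitution $s=g(x)$ turns $dx/g$ into $ds/(sN(s))$, so by \eqref{one} criticality is equivalent to \eqref{testN}.
\end{rem}

\section{Symmetric $\alpha$-stable process: a Wiener-type test}
In this section we assume that $X$ has a resolvent density such that, for some $\beta>0$,
\begin{equation}\label{green}
C^{-1}\dist(x,y)^{-\beta}\le R(x,y)\le C\dist(x,y)^{-\beta},\qquad x,y\in E.
\end{equation}
The symmetric $\alpha$-stable process on $\RR^d$, with $0<\alpha\le2$ and $\alpha<d$, satisfies \eqref{green} with $\beta=d-\alpha$. A uniformly elliptic diffusion in divergence form on $\RR^d$, $d\ge3$, satisfies it with $\beta=d-2$.

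Fix $o\in E$ and write $|x|=\dist(o,x)$; on $\RR^d$ we take $o=0$. Let $\mu\in\cM_R$, and define $H$ as in \eqref{W}. The measure $\mu$ has no atoms, because $R(x,x)=\infty$. The triangle inequality gives
\begin{equation}\label{lower}
R(x,y)\ge c\,(|x|\vee|y|)^{-\beta},\qquad h(x)\ge c\,H(|x|).
\end{equation}
The function $H$ is non-increasing and $r^\beta H(r)$ is non-decreasing. Hence $0<H<\infty$ on $(0,\infty)$. Also
\begin{equation}\label{mass}
\mu(|x|\le r)\le r^\beta H(r),\qquad\int_{\{|y|\ge r\}}|y|^{-\beta}d\mu(y)\le H(r).
\end{equation}
Put $c_k=2^{k\beta}H(2^k)^2$ for $k\in\mathbb Z$. By the two monotonicity properties, \eqref{W} is equivalent to
\begin{equation}\label{Wsum}
\sum_{k\le0}\frac1{c_k}=\sum_{k\ge0}\frac1{c_k}=\infty.
\end{equation}

\begin{lem}\label{nec}
For every $\beta>0$, the criticality of $\cE^\nu$ implies \eqref{W}.
\end{lem}

\begin{proof}
Let $\tau(x)=|x|^{-\beta}$, and let $\tilde\mu$ be the image of $\mu$ under $\tau$. This is a Radon measure on $(0,\infty)$. Its potential in the sense of Example \ref{half} is $\tilde h(t)=H(t^{-1/\beta})$.

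Take a cut-off sequence with $\cB_\mu(f_n)\to0$. Let $\tilde f_n(\tau)$ be the conditional expectation of $f_n$ given $\tau$, with respect to $\mu$. Then $0\le\tilde f_n\le1$ and $\tilde f_n\to1$ $\tilde\mu$-a.e. Jensen's inequality and \eqref{lower} give $\int\tilde f_n^2\tilde h\,d\tilde\mu\le C\|f_n\|_\pi^2<\infty$ and
$$
\cB_{\tilde\mu}(\tilde f_n)\le\frac12\iint(f_n(x)-f_n(y))^2(\tau(x)\wedge\tau(y))\,d\mu(x)d\mu(y)\le C\,\cB_\mu(f_n).
$$
By Theorem \ref{main} on the half-line and \eqref{one}, $\int dt/\tilde h(t)^2$ diverges at both ends. The substitution $t=r^{-\beta}$ gives \eqref{W}.
\end{proof}

For the converse we need radial cut-off functions of small energy. Lipschitz continuity alone is enough when $\beta\le2$. To reach $\beta<3$, we let the function vary only at radii where $\mu$ is not concentrated.

\begin{lem}\label{maximal}
Let $0<\beta<3$, and let $\sigma$ be a finite measure on $[1/2,4]$ with total mass $M$. There is a non-decreasing Lipschitz function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, such that
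$$
\iint_{\{s<t\}}\frac{(\chi(t)-\chi(s))^2}{(t-s)^\beta}\,d\sigma(s)d\sigma(t)\le C_\beta M^2.
$$
\end{lem}

\begin{proof}
Let
$$
S=\{r\in[1,2]\mid\sigma([r-\varepsilon,r+\varepsilon])\le20M\varepsilon\ \text{for all }\varepsilon>0\}.
$$
By the Hardy--Littlewood maximal inequality, $S$ has Lebesgue measure $|S|\ge1/2$. Put $\chi(t)=|S\cap[0,t]|/|S|$. For $s<t$ we have $(\chi(t)-\chi(s))^2\le4(t-s)\,|S\cap[s,t]|$. Thus the integral is at most
$$
4\int_Sdr\iint_{\{s\le r\le t,\ s<t\}}(t-s)^{1-\beta}\,d\sigma(s)d\sigma(t).
$$
If $s\le r\le t$ and $2^{-j-1}<t-s\le2^{-j}$, then $s$ and $t$ both lie within $2^{-j}$ of $r$. For $r\in S$, the set of such pairs has measure at most $(20M2^{-j})^2$. So the inner integral is at most $CM^2\sum_{j\ge-2}2^{j(\beta-3)}$, and this series converges.
\end{proof}

\begin{lem}\label{cut}
Suppose that $\beta<3$, or that $X$ is the symmetric $\alpha$-stable process and $\mu$ is rotation invariant. Then for each $k\in\mathbb Z$ there is a non-decreasing function $\varphi_k$ of $|x|$, equal to $0$ for $|x|\le2^k$ and to $1$ for $|x|\ge2^{k+1}$, such that
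$$
\cB_\mu\Big(\sum_k\theta_k\varphi_k\Big)\le C\sum_k\theta_k^2c_k
$$
for every finitely supported real sequence $\{\theta_k\}$.
\end{lem}

\begin{proof}
Let $S_k=\{2^{k-1}\le|x|\le2^{k+2}\}$. We choose $\varphi_k(x)=\chi_k(2^{-k}|x|)$ so that
\begin{equation}\label{near}
\iint_{S_k\times S_k}(\varphi_k(x)-\varphi_k(y))^2\,dQ\le C2^{-k\beta}\mu(S_k)^2.
\end{equation}
If $\beta<3$, apply Lemma \ref{maximal} to the image of $1_{S_k}\mu$ under $x\mapsto2^{-k}|x|$, and use $\dist(x,y)\ge\big||x|-|y|\big|$. In the remaining case $d\ge4$, and we take $\chi_k(s)=0\vee(s-1)\wedge1$. Since $\beta-2<d-1$, the mean of $|x-y|^{2-\beta}$ over the sphere $\{|y|=t\}$ is bounded uniformly for $|x|,t\in[1/2,4]$. Rotation invariance and scaling then give \eqref{near}. By \eqref{mass}, the right side of \eqref{near} is at most $Cc_k$.

Suppose that $|x|<|y|$ and $\varphi_k(x)\ne\varphi_k(y)$. Then $|x|<2^{k+1}$ and $|y|>2^k$. If $(x,y)\notin S_k\times S_k$, then also $|y|\ge2|x|$, so $R(x,y)\le C|y|^{-\beta}$. By \eqref{mass}, these pairs contribute at most $C2^{k\beta}H(2^k)^2$. Hence $\cB_\mu(\varphi_k)\le Cc_k$.

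Now let $j\ge k+2$. A pair with $|x|<|y|$ contributes to the bilinear form $\cB_\mu(\varphi_k,\varphi_j)$ only if $|x|<2^{k+1}$ and $|y|>2^j$. Again $|y|\ge2|x|$, and \eqref{mass} gives
$$
0\le\cB_\mu(\varphi_k,\varphi_j)\le C2^{k\beta}H(2^k)H(2^j)=C2^{-\beta|j-k|/2}\sqrt{c_kc_j}.
$$
For $|j-k|\le1$, the final bound holds by the Schwarz inequality. The lemma follows because $\sum_l2^{-\beta|l|/2}<\infty$.
\end{proof}

\begin{thm}\label{wiener}
Assume \eqref{green}, and let $\mu\in\cM_R$ satisfy
\begin{equation}\label{loc}
\int_{\{1/r\le|x|\le r\}}R\mu\,d\mu<\infty\qquad\text{for all }r>1.
\end{equation}
Suppose that $\beta<3$, or that $X$ is the symmetric $\alpha$-stable process and $\mu$ is rotation invariant. Then $\cE^{\mu/R\mu}$ is critical if and only if \eqref{W} holds.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{nec}. Assume \eqref{Wsum}. For $n\ge1$ choose $L>n$ such that $I_-=\sum_{k=-L}^{-n}c_k^{-1}$ and $I_+=\sum_{k=n}^Lc_k^{-1}$ are both at least $n$. Put
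$$
f_n=\frac1{I_-}\sum_{k=-L}^{-n}\frac{\varphi_k}{c_k}-\frac1{I_+}\sum_{k=n}^{L}\frac{\varphi_k}{c_k}.
$$
Then $0\le f_n\le1$. Moreover, $f_n=1$ on $\{2^{1-n}\le|x|\le2^n\}$ and $f_n=0$ outside $\{2^{-L}\le|x|\le2^{L+1}\}$. By \eqref{loc}, $\{f_n\}$ is a cut-off sequence. Lemma \ref{cut} gives $\cB_\mu(f_n)\le C(I_-^{-1}+I_+^{-1})\le2C/n$, and Theorem \ref{main} applies.
\end{proof}

Condition \eqref{loc} holds whenever $R\mu$ is bounded on annuli. Its role is to exclude strong singularities away from $o$, which $H$ does not detect.

\begin{ex}\label{log}
For the symmetric $\alpha$-stable process and $\gamma\in\RR$, let
$$
d\mu=1_{\{|x|\ge2\}}\,|x|^{-(d+\alpha)/2}(\log|x|)^\gamma\,dx.
$$
Both $R\mu(x)$ and $H(|x|)$ are comparable to $(2+|x|)^{-\beta/2}(\log(2+|x|))^\gamma$. By Theorem \ref{wiener}, $\cE^\nu$ is critical if and only if $\gamma\le1/2$. The energy of $\mu$ is infinite if and only if $\gamma\ge-1/2$. Hence $\nu$ is optimal exactly when $|\gamma|\le1/2$.

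If $\gamma>0$, then \eqref{KH} fails for every sequence of compact sets $K_n\uparrow\RR^d$. To see this, let $A_k=\{2^k\le|x|<2^{k+1}\}$ for $k\ge1$, so that $\mu(A_k)$ is comparable to $2^{k\beta/2}k^\gamma$. For large $n$, let $k_n$ be the largest $k$ with $\mu(A_k\cap K_n)\ge\mu(A_k)/2$. Then $k_n\to\infty$ and
$$
Q(K_n\times K_n^c)\ge c\,2^{-k_n\beta}\mu(A_{k_n})\mu(A_{k_n+1})\ge c'k_n^{2\gamma}.
$$
For $\gamma>0$ the function $t\mu(R\mu>t)$ is also unbounded as $t\downarrow0$. By \eqref{weak}, $R\mu$ is then not the square root of the potential of a finite measure. Thus neither construction gives the optimal inequalities with $0<\gamma\le1/2$.
\end{ex}

A non-zero finite measure on $\RR^d$ with locally bounded potential satisfies \eqref{loc}. It also satisfies \eqref{W}, because $H(r)\le C(1\wedge r^{-\beta})$. So it gives a critical form when $d-\alpha<3$. We finish by showing that this fails when $d-\alpha\ge3$. The reason is the known fact that $\iint(f(s)-f(t))^2|s-t|^{-3}dsdt$ is finite on an interval only for constant $f$ (see \cite{Br}). We need a quantitative version.

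\begin{lem}\label{bbm}
Let $\beta\ge3$, $J\in\mathbb N$ and $\delta=2^{-J}/3$. For $f\in L^2(0,2)$,
$$
\int_0^2\!\!\int_0^2\frac{(f(s)-f(t))^2}{(|s-t|+\delta)^\beta}\,dsdt\ge\frac J6\Big(\int_1^2f\,ds-\int_0^1f\,ds\Big)^2.
$$
\end{lem}

\begin{proof}
Put $\omega(t)=\|f(\cdot+t)-f\|_{L^2(0,2-t)}$. The left side is at least $2\int_0^1\omega(t)^2(t+\delta)^{-\beta}dt$, and the square on the right is at most $\omega(1)^2$. The function $\omega$ is subadditive.

The intervals $I_j=(2^{-j}/3,\,2^{1-j}/3)$, $0\le j\le J$, are disjoint, and $I_j$ is invariant under $t\mapsto2^{-j}-t$. For $t\in I_j$ we have
$$
2^{-j}\omega(1)\le\omega(2^{-j})\le\omega(t)+\omega(2^{-j}-t).
$$
Squaring and integrating over $I_j$ gives $\int_{I_j}\omega^2dt\ge8^{-j}\omega(1)^2/12$. On $I_j$ we have $t+\delta\le2^{-j}$, so $(t+\delta)^{-\beta}\ge8^j$. Summing over $j$ proves the lemma.
\end{proof}

\begin{thm}\label{counter}
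Let $X$ be the symmetric $\alpha$-stable process on $\RR^d$, where $0<\alpha\le2$ and $d-\alpha\ge3$. There is a finite measure $\mu\in\cM_R$, with locally bounded density and locally bounded potential, such that $\cE^{\mu/R\mu}$ is not critical. This measure satisfies \eqref{loc} and \eqref{W}.
\end{thm}

\begin{proof}
Write $x=(x_1,x')\in\RR\times\RR^{d-1}$. For $k\ge0$ put
$$
J_k=8^k,\qquad\varepsilon_k=2^{-J_k}/6,\qquad T_k=\{k\le x_1<k+1,\ |x'|\le\varepsilon_k\}.
$$
Let $\lambda_k$ be the uniform probability measure on $T_k$, and let $\mu=\sum_k2^{-k}\lambda_k$. This measure is finite and has a locally bounded density, so its potential $h$ is locally bounded.

Let $f\in L^2(\pi)$ with $0\le f\le1$, and put $a_k=\int f\,d\lambda_k$. For $x\in T_k$, the ball of radius $3\varepsilon_k$ about $x$ has $\lambda_k$-measure at least $\varepsilon_k$. Hence $h\ge c\,2^{-k}\varepsilon_k^{1-\beta}$ on $T_k$, and
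$$
a_k^2\le\int f^2d\lambda_k\le C4^k\varepsilon_k^{\beta-1}\|f\|_\pi^2\longrightarrow0\qquad(k\to\infty).
$$

For $k\le s<k+1$, let $\bar f(s)$ be the mean of $f(s,\cdot)$ over $\{|x'|\le\varepsilon_k\}$. If $x,y\in T_k\cup T_{k+1}$, then $|x-y|\le|x_1-y_1|+2\varepsilon_k$. Jensen's inequality and Lemma \ref{bbm} give
\begin{align*}
\iint_{(T_k\cup T_{k+1})^2}(f(x)-f(y))^2\,dQ
&\ge c\,4^{-k}\int_k^{k+2}\!\!\int_k^{k+2}\frac{(\bar f(s)-\bar f(t))^2}{(|s-t|+2\varepsilon_k)^\beta}\,dsdt\\
&\ge\frac c6\,2^k(a_{k+1}-a_k)^2.
\end{align*}
Each pair $(x,y)$ belongs to at most two of the sets $(T_k\cup T_{k+1})^2$. Since $a_k\to0$, we obtain
$$
\Big(\int f\,d\lambda_0\Big)^2=a_0^2\le\Big(\sum_{k\ge0}2^{-k}\Big)\sum_{k\ge0}2^k(a_{k+1}-a_k)^2\le C\,\cB_\mu(f),
$$
with $C$ independent of $f$. Along any cut-off sequence the left side tends to $1$. So condition (ii) of Theorem \ref{main} fails, and the form is not critical.
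\end{proof}

\end{document}
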